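\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0pt}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{mtheorem}{Theorem}
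\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\textbf{Low-dimensional representations of\\[3pt] minimal extensions of simple groups}}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.82\textwidth}
\small
By work of Feit and Tits (1978) and Harper and Liebeck (2024), the small irreducible projective representations of a minimal extension of a finite simple group $G$ all come from $G$. We find the exact dimension at which this fails, for all but finitely many $G$, in characteristic zero and in most positive characteristics. For $\PSL_n(q)$ with $n\geq6$ we classify the representations up to roughly the square of that dimension. For each odd prime $p$ we find the order of magnitude of the least faithful degree of a nonsplit extension of $A_n$ by a $p$-group. The main tool is a formula, valid for all finite groups, for the $p$-quotients of preimages of subgroups in minimal extensions.
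\end{minipage}
\end{center}

\section{Introduction}\label{s:intro}

An \emph{extension} of a finite group $G$ is an epimorphism $\gamma\colon H\to G$, and it is \emph{minimal} if no proper subgroup of $H$ maps onto $G$. Fix an algebraically closed field $k$ of characteristic $\ell\geq0$. We call an irreducible projective representation $\lambda\colon H\to\PGL_m(k)$ of a finite minimal extension \emph{new} if it does not factor through $\gamma$. For a nonabelian simple group $G$, let $D_k(G)$ be the least dimension of a new representation. So $D_k(G)$ is the exact point up to which a list of the irreducible projective representations of $G$ also serves for all of its minimal extensions.

Write $R_k(G)$ for the least dimension of a nontrivial projective representation of $G$ over $k$, write $P(G)$ for the least index of a proper subgroup, and write $n_G$ for the least $n$ such that $G$ embeds irreducibly in $\Sp_{2n}(2)$. Feit and Tits \cite{FT} showed that every nontrivial projective representation of a minimal extension of $G$ has dimension at least $\min\{R_k(G),2^{n_G}\}$, and Kleidman and Liebeck \cite{KL89} completed the comparison of these two numbers. Harper and Liebeck \cite{HL} raised the problem of describing all the low-dimensional representations, and they proved the following.

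\begin{theorem*}[Harper \& Liebeck, 2024]
Let $G$ be a finite nonabelian simple group. If a new representation of dimension $m$ is primitive, then $\ell\neq2$ and $m\geq2^{n_G}$. Consequently $D_k(G)\geq\min\{P(G),2^{n_G}\}$.
\end{theorem*}

This leaves open both the value of $D_k(G)$ and the nature of the imprimitive new representations. For large alternating groups the bound reads $D_k(A_n)\geq n$, which only just exceeds $R_k(A_n)$. Imprimitive new representations do occur, and they come in infinite families.

\begin{example*}
A character of $A_4$ of order $3$ induces to a monomial embedding of $A_5$ in $C_3\wr A_5$. For $a\geq2$, let $H$ be minimal among the subgroups of $C_{3^a}\wr A_5\leq\GL_5(\C)$ that map onto this copy of $A_5$. The stabiliser in $H$ of a coordinate line acts on that line by a character of order $3^a$. So we obtain minimal extensions of $A_5$ of unbounded order, all in dimension $5$.
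\end{example*}

Our first theorem determines $D_k(G)$ outside a finite set $\cE$ of simple groups. This set consists of the sporadic groups, the groups $A_n$ with $n\leq14$, the exceptional groups of Lie type over $\F_2$ (including $G_2(2)'\cong\PSU_3(3)$ and ${}^2F_4(2)'$), and
\begin{gather*}
\PSL_2(7),\ \PSL_2(11),\ \PSL_2(17),\ \PSL_5(2),\ \PSU_3(5),\\
\PSp_4(3),\ \Omega_8^+(2),\ G_2(3),\ G_2(4),\ {}^2B_2(8).
\end{gather*}
For a group of Lie type, $q$ is the usual field parameter, and we regard ${}^2G_2(3)'$ as $\SL_2(8)$. We impose the following condition, which is vacuous when $\ell=0$.
\begin{itemize}
\item[$(*)$] If $G$ is alternating, then $\ell\neq2$. If $G$ is of Lie type, then $\ell\notin\{2,3\}$ when $q=2$, and $q-1$ is not a power of $\ell$ when $q>2$.
\end{itemize}

\begin{mtheorem}\label{t:threshold}
Let $G$ be a finite nonabelian simple group not in $\cE$, and assume $(*)$.
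\begin{enumerate}
\item If $G=A_n$, then $D_k(G)=\frac12n(n-1)$.
\item If $G=\SL_n(2)$, then $D_k(G)=\frac13(2^n-1)(2^{n-1}-1)$.
\item If $q$ is even, $\ell\neq2$ and $G$ is in the following table, then $D_k(G)=2^{n_G}$ is as shown.
\[
\begin{array}{c|ccccc}
G&\Sp_{2n}(q),\ n\geq1&\Omega^\pm_{2n}(q),\ n\geq3&{}^2B_2(q)&G_2(q)&F_4(q)\\ \hline
D_k(G)&q^n&q^n&q^2&q^3&q^{13}
\end{array}
\]
\item In every other case, $D_k(G)=P(G)$.
\end{enumerate}
\end{mtheorem}

The table includes $\PSL_4(q)\cong\Omega_6^+(q)$ and $\PSU_4(q)\cong\Omega_6^-(q)$. Outside $\cE$, the theorem shows that the bound in defining characteristic in \cite[Corollary~3]{HL} is sharp whenever $q>2$. In (i) and (ii), on the other hand, the true value is quadratic in the known bound. We do not determine $D_k(G)$ for $G\in\cE$ or when $(*)$ fails.

Theorem~\ref{t:threshold} gives the exact range of dimensions in which a simple section of a complex linear group must come from a quasisimple subgroup.

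\begin{mcorollary}\label{c:section}
Let $G$ be a finite nonabelian simple group not in $\cE$, and let $D=D_\C(G)$ be as in Theorem~\ref{t:threshold}. If $m<D$, then every finite subgroup of $\GL_m(\C)$ with a section isomorphic to $G$ contains a quasisimple group with central quotient $G$. This is false for $m=D$.
\end{mcorollary}

The imprimitive representations are controlled by the next result. Write $h^i$ for $\dim H^i$. Following Craven \cite{Craven}, define the \emph{pressure} of an $\Fb_pG$-module $V$ to be
\[
\pr(V)=\sum_S\bigl(h^1(G,S)-h^0(G,S)\bigr),
\]
where $S$ runs over the composition factors of $V$ with multiplicity.

\begin{mtheorem}\label{t:pressure}
Let $G$ be any finite group, let $M\leq G$ and let $X$ be a finite $p$-group. Then $X$ is a quotient of the preimage of $M$ in some finite minimal extension of $G$ if and only if $X$ can be generated by $1+\pr(\Fb_p[G/M])$ elements.
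\end{mtheorem}

Notice that no second cohomology enters this criterion. The proof uses the universal Frattini cover $\Pi$ of $G$ (see \cite{CKK,FJ}), a profinite group that has every finite minimal extension of $G$ as a quotient. The first layer of its kernel is the Frattini module of Gasch\"utz \cite{GS}, and a recent application of $\Pi$ to subgroups of extensions appears in \cite{EGST}. For simple $G$, the irreducible projective representations of minimal extensions are precisely those afforded by the irreducible linear representations of $\Pi$ (Lemma~\ref{l:dictionary}).

For $G=\PSL_n(q)$ we classify these representations far beyond $D_k(G)$. Write $q=p^f$, and for $I\subseteq\Z/f\Z=\{0,\dots,f-1\}$ put
\[
a(I)=(p-1)\sum_{s\in I}p^s,\qquad
\nu(I)=\bigl|\{s\in\Z/f\Z \mid \text{exactly one of $s$, $s+1$ is in $I$}\}\bigr|.
\]
Let $C=\F_q^\times$. Let $F$ be the free pro-$p$ group with an action of $C$ such that the eigenvalues of $t\in C$ on the Frattini quotient of $F$ are the $t^{na(I)}$, each repeated $\nu(I)-1$ times, as $I$ runs over the nonempty proper subsets of $\Z/f\Z$. As $C$ is a $p'$-group, this determines the action up to conjugacy. Thus $F=1$ if $f=1$, and otherwise $F$ has rank $(f-2)2^{f-1}+2$. Finally, let $Z$ be the product of the groups $\Z_r$ of $r$-adic integers over the primes $r$ dividing $q-1$, fix an epimorphism $Z\to C$, and set
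\[
\Gamma=F\rtimes Z.
\]

\begin{mtheorem}\label{t:linear}
Let $G=\PSL_n(q)$ with $n\geq6$, and let $k$ have any characteristic. The new representations of $\Pi$ of dimension less than
\[
\frac{(q^n-1)(q^{n-1}-1)}{(q-1)(q^2-1)}
\]
form two disjoint families, induced from the stabilisers of a point and of a hyperplane. Each family is in bijection with the set of pairs $(\tau,\psi)$ such that
\begin{enumerate}
\item $\tau$ is an irreducible representation of $\Gamma$ over $k$ that does not factor through $C$,
\item $\psi$ is an irreducible representation of $\SL_{n-1}(q)$ over $k$,
\item $\dim\tau\cdot\dim\psi<(q^{n-1}-1)/(q^2-1)$.
\end{enumerate}
The representation labelled $(\tau,\psi)$ has dimension $\frac{q^n-1}{q-1}\dim\tau\cdot\dim\psi$. If $\ell\neq p$, then $\psi$ is trivial, and if $\ell=p$, then $\dim\tau=1$.
\end{mtheorem}

\begin{example*}
Let $k=\C$. If $q$ is an odd prime, then $\Gamma$ is abelian, so every new representation in this range has dimension exactly $P(G)$. Now let $q=4$ and let $3$ divide $n$. Then $\Gamma=F\times\Z_3$ with $F$ of rank $2$. So each nontrivial irreducible character of degree less than $(4^{n-1}-1)/15$ of each $2$-generator finite $2$-group yields a new representation.
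\end{example*}

The factor $Z$ is the counterpart of the extensions of $\PSL_2(q)$ studied by Zavarnitsine \cite{Zav}. The factor $F$ comes from a calculation of first cohomology for all composition factors of the permutation module on vectors (Proposition~\ref{p:cohomology}).

Our last result concerns alternating groups. Answering a question of Babai, Guralnick and Liebeck \cite{GL} showed that the least faithful permutation degree of a nonsplit extension of $A_n$ has order $n^2$. For extensions by a $p$-group with $p$ odd, they gave a quadratic example when $p$ divides $n$ and a cubic lower bound otherwise. We find the exponent in all cases.

\begin{mtheorem}\label{t:alternating}
Let $p\neq\ell$ be an odd prime and let $n$ be sufficiently large in terms of $p$. Define $e$ by $e\equiv n+2\pmod p$ and $2\leq e\leq p+1$. Let $m$ be the least dimension of a faithful representation over $k$ of a nonsplit extension of $A_n$ whose kernel is a finite $p$-group.
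\begin{enumerate}
\item If $e<p$, then $m=e\binom ne$.
\item If $e\geq p$, then $\binom np\leq m\leq(p-1)!\binom np$.
\end{enumerate}
The least faithful permutation degree of such an extension is $n^{\min\{e,p\}}$, up to factors bounded in terms of $p$.
\end{mtheorem}

For instance, if $p=7$, then the exponent is $2,3,4,5,6,7,7$ for $n\equiv0,1,\dots,6\pmod 7$.

\section{Preliminaries}\label{s:prelims}

\subsection{The universal Frattini cover}

Let $G$ be a finite group and let $\Pi\to G$ be its universal Frattini cover, with kernel $\Phi$. We use the following facts from \cite[Chapter~22]{FJ}.
\begin{itemize}
\item No proper closed subgroup of $\Pi$ maps onto $G$, and $\Phi$ is pronilpotent. The finite minimal extensions of $G$ are the groups $\Pi/N$, where $N\leq\Phi$ is open and normal in $\Pi$.
\item Every closed subgroup $U$ of $\Pi$ is projective. Hence $H^2(U,V)=0$ for all discrete torsion modules $V$, and the maximal pro-$p$ quotient of $U$ is free of rank $h^1(U,\F_p)$.
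\item Automorphisms of $G$ lift to $\Pi$, and $\Pi$ is also the universal Frattini cover of every perfect central extension of $G$.
\end{itemize}

For $M\leq G$, let $\wt M$ be the preimage of $M$ in $\Pi$ and let $F_p(M)$ be the maximal pro-$p$ quotient of $\wt M$. Representations of profinite groups are finite-dimensional with open kernel. If $\theta$ is an irreducible representation of $\Phi$, then $G_\theta$ denotes its stabiliser in $G$. By Clifford's theorem, an irreducible representation $\rho$ of $\Pi$ lying over $\theta$ is induced from $\wt{G_\theta}$, and
\begin{equation}\label{e:clifford}
\dim\rho\geq|G:G_\theta|\dim\theta.
\end{equation}

\begin{lemma}\label{l:dictionary}
Let $G$ be a nonabelian simple group.
\begin{enumerate}
\item Every projective representation of $\Pi$ lifts uniquely to a linear representation. An irreducible one is new if and only if $\Phi$ does not act by scalars.
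\item If $M\leq G$ and $F_r(M)\neq1$ for some prime $r\neq\ell$, then $D_k(G)\leq|G:M|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\SL_m(k)\to\PGL_m(k)$ is onto with finite kernel, so a lift exists by projectivity. It is unique because $\Pi$ is perfect. The rest of (i) restates the definition of new.

In (ii), $F_r(M)$ is free, so $\wt M$ has infinitely many linear characters over $k$. Each lies under an irreducible representation of $\Pi$ of dimension at most $|G:M|$, so there are infinitely many such representations. Those that are not new factor through $\Pi/[\Pi,\Phi]$. This is a perfect central extension of $G$ and hence is finite. So one of the representations is new.
\end{proof}

The next lemma identifies pressure as an Euler characteristic for $\Pi$.

\begin{lemma}\label{l:euler}
Let $V$ be a finite-dimensional $\Fb_pG$-module.
\begin{enumerate}
\item $\pr(V)=h^1(\Pi,V)-h^0(\Pi,V)$.
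\item If $H^1(G,\F_p)=H^2(G,\F_p)=0$ and $V$ has at most one nontrivial composition factor, then $\pr(V)=h^1(G,V)-h^0(G,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H^2(\Pi,-)$ vanishes, the right side of (i) is additive on short exact sequences. So it is enough to show that inflation $H^1(G,S)\to H^1(\Pi,S)$ is onto when $S$ is simple, and we may check this for simple $\F_pG$-modules. Let $c\colon\Pi\to S$ be a cocycle. Its restriction to $\Phi$ is an equivariant homomorphism. If this restriction were nonzero, then it would be onto, and $\{g\in\Pi\mid c(g)=0\}$ would be a proper closed subgroup mapping onto $G$. Hence $c$ vanishes on $\Phi$ and is inflated from $G$.

For (ii), the long exact sequence shows that $h^1(G,-)-h^0(G,-)$ is additive on any short exact sequence whose first or last term is the trivial module. Now remove trivial submodules and quotients from $V$ one at a time.
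\end{proof}

For a perfect subgroup $L\leq G$, let $K_L$ be the smallest closed normal subgroup of $\wt L$ with prosoluble quotient. Let $X_p(L)$ be the Frattini quotient of $F_p(L)$, tensored with $\Fb_p$.

\begin{lemma}\label{l:perfect}
Let $L\trianglelefteq M\leq G$ with $L$ perfect.
\begin{enumerate}
\item $K_L$ is perfect, $K_L\Phi=\wt L$, and $\Phi/(K_L\cap\Phi)\cong\wt L/K_L=\prod_pF_p(L)$.
\item If $p$ does not divide $|M/L|$, then a simple $\Fb_p(M/L)$-module $W$ occurs in $X_p(L)$ with multiplicity $\pr(\Ind_M^GW)+h^0(M,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $K_L$ is perfect by minimality. The quotient $\wt L/K_L\Phi$ is both soluble and perfect, so it is trivial. Hence $\wt L/K_L$ is pronilpotent, and (i) follows. In (ii), inflation and restriction give $H^1(\wt M,W)\cong\Hom_{M/L}(X_p(L),W)$. Now apply Shapiro's lemma and Lemma~\ref{l:euler}(i).
\end{proof}

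\subsection{Invariant representations}

For a nonabelian simple group $S$, put $s_k(S)=\min\{R_k(S),2^{n_S}\}$. By the theorem of Feit and Tits, a finite subgroup of $\PGL_d(k)$ can map onto $S$ only if $d\geq s_k(S)$. In particular, a perfect group whose only simple quotient is $S$ has no nontrivial linear or projective representation of dimension less than $s_k(S)$. For $n\geq9$ we have $R_k(A_n)\geq n-2$ in every characteristic \cite[Proposition~5.3.7]{KL}, so $2n_{A_n}\geq n-2$ and $s_k(A_n)\geq n-2$.

\begin{lemma}\label{l:pgroup}
Let $p$ be odd, and let $X$ be a finite group with a normal $p$-subgroup $N$ such that $X/N\cong A_n$, where $n\geq9$. Let $V$ be a $\C X$-module of dimension $p^b$ on which $N$ is irreducible. If $2b<n-2$, then every perfect subgroup $K$ of $X$ acts trivially on $V$.
\end{lemma}

\begin{proof}
We use induction on $b$, the case $b=0$ being clear. Note that every homomorphism $A_n\to\GL_{2b}(p)$ is trivial.

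Suppose that $V$ is imprimitive, and choose a decomposition whose summands are permuted primitively. As $N$ is transitive on them, the permutation group is affine of degree $p^c\leq p^b$, and its socle is the image of $N$. Its point stabiliser is a quotient of $A_n$ inside $\GL_c(p)$, so it is trivial. Thus $K$ fixes every summand, and we apply induction to the stabiliser of each one.

Suppose that $V$ is primitive, and let $\overline N$ be the image of $N$ in $\GL(V)$. Its characteristic abelian subgroups are scalar, so by P.~Hall's theorem it is a central product of a cyclic group and an extraspecial group $p^{1+2b}$. The group $K$ acts trivially on $Z(\overline N)$ and on $\overline N/Z(\overline N)\cong\F_p^{2b}$. Being perfect, it centralises $\overline N$. So it acts by scalars, and hence trivially.
\end{proof}

\begin{proposition}\label{p:invariant}
Let $\theta$ be an irreducible representation of $\Phi$ over $k$ of dimension $d$, and let $L\leq G_\theta$ be perfect. Then $\theta$ is trivial on $K_L\cap\Phi$ in each of the following cases:
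\begin{enumerate}
\item $L$ has trivial Schur multiplier and $d<s_\C(S)$ for every simple quotient $S$ of $L$;
\item $L\cong A_n$ with $n\geq9$, the image of $\theta$ is a $p$-group with $p$ odd, and $d^2<p^{n-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The image of $\theta$ is nilpotent and irreducible, so $\ell$ does not divide its order. By passing to the Brauer character, we may assume that $k=\C$. By Schur's lemma, $\theta$ extends to a projective representation $\hat\theta\colon\wt L\to\PGL_d(\C)$.

We claim that $\hat\theta(K_L)=1$. In case (i) this follows from the theorem of Feit and Tits, since every simple quotient of $K_L$ is a quotient of $L$. In case (ii) it follows from Lemma~\ref{l:pgroup}, applied to the pullback of $\SL_d(\C)\to\PGL_d(\C)$ to $\wt L/\ker\theta$.

Therefore $K_L/(K_L\cap\ker\theta)$ is a perfect central extension of $L$ with kernel $\theta(K_L\cap\Phi)$. In both cases the Schur multiplier of $L$ forces this kernel to be trivial.
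\end{proof}

\subsection{Symplectic-type $2$-groups}

Let $V$ be a symplectic space of dimension $2b$ over $\F_2$, and let $R=4\circ2^{1+2b}$ with $R/Z(R)=V$. The group $A=C_{\Aut(R)}(Z(R))$ is an extension of $\Sp(V)$ by $V$, and if $\ell\neq2$, then $A$ embeds in $\PGL_{2^b}(k)$ with $V$ irreducible (see \cite[Section~2]{FT} or \cite[Section~2.1]{HL}). We say that $X\leq\Sp(V)$ \emph{lifts} if its preimage in $A$ splits over $V$. If $X$ lifts and acts faithfully on a nondegenerate subspace $V_1$, then $X$ lifts as a subgroup of $\Sp(V_1)$, as we see by restricting automorphisms to the preimage of $V_1$ in $R$.

\begin{lemma}\label{l:primitive}
Let $G$ be quasisimple with $G/Z(G)=S$, and let $\theta$ be an irreducible representation of $\Phi$ with $G_\theta=G$ and $\dim\theta>1$. Then $\ell\neq2$, and there is an irreducible embedding $S\leq\Sp_{2b}(2)$, with $2^b\leq\dim\theta$, for which $S$ does not lift.
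\end{lemma}

\begin{proof}
Extend $\theta$ to a projective representation of $\Pi$, which is new. Since $\Phi$ is transitive on any system of imprimitivity, the stabiliser of a summand maps onto $G$ and so equals $\Pi$. Thus the representation is primitive. Now take a primitive new representation of least dimension. The proof of \cite[Theorem~1]{HL} shows that $\ell\neq2$, that its dimension is $2^b$, and that its image is the preimage in $A$ of an irreducible subgroup $S\leq\Sp_{2b}(2)$. This image is a minimal extension of $S$, so it does not split.
\end{proof}

For symplectic and orthogonal groups over $\F_2$, lifting was studied by Griess \cite{Griess}. Part (ii) below underlies the Weil representation of the unitary groups \cite{Ger}. Natural modules are viewed over $\F_2$ by taking the trace of the form.

\begin{lemma}\label{l:lift}
Let $q=2^f$.
\begin{enumerate}
\item On their natural modules, the groups $\SL_2(q)$ with $q\geq8$, ${}^2B_2(q)$ with $q\geq32$, and $\Omega_4^-(q)$ with $q\geq4$ do not lift.
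\item For $n\geq3$, the group $\SU_n(q)$ lifts for every invariant symplectic $\F_2$-form on its natural module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be $\SL_2(q)$ or ${}^2B_2(q)$. Let $U$ be the centre of a Sylow $2$-subgroup, normalised by a torus $T$ of order $q-1$. Then $W=C_V(U)=[V,U]$ is totally isotropic, and there are $u\in U$ and $v\in V$ with $(v,uv)\neq0$. For $\SL_2(q)$, the weights of $T$ on $U$ and $W$ are $2$ and $1$. For ${}^2B_2(q)$ with $f=2a+1$, the weight on $U$ is $2^{a+1}+1$ and the weights on $W$ are $2^a$ and $2^a+1$ (see the matrices in \cite[XI.3]{HB}). The number of nonzero binary digits of a residue modulo $q-1$ is unchanged by doubling. This number is $1$ for $U$ and $f-1$ for $W^*$ in the first case. It is $2$ for $U$ and at least $f-2$ for $W^*$ in the second. Hence $\Hom_{\F_2T}(U,W^*)=0$.

Suppose that $X$ lifts, so that $X$ acts on $R$. The action of $U$ on the preimage $R_W$ of $W$ is given by a $T$-homomorphism $U\to\Hom(W,Z(R))=W^*$, so it is trivial. Let $\hat v\in R$ lift $v$, and write $u(\hat v)=\hat vw$ with $w\in R_W$. From $u^2=1$ we get $w^2=1$, and then $u(\hat v^2)=\hat v^2$ shows that $w$ commutes with $\hat v$. This contradicts $(v,uv)\neq0$.

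Next suppose that $X=\Omega_4^-(q)\cong\SL_2(q^2)$ lifts. Its multiplier is trivial, so we obtain a faithful complex representation of dimension $q^2$ normalising $R$. The nontrivial character degrees of $X$ are at least $q^2-1$, so the commuting algebra has dimension at most $2$. On the other hand, the matrix algebra is a direct sum of lines indexed by $V$, spanned by elements of $R$, and $X$ permutes these lines as it permutes $V$. Each orbit with perfect stabilisers therefore contributes an invariant matrix. The zero vector and the $q-1$ orbits of nonsingular vectors, with stabiliser $\SL_2(q)$, give $q\geq4$ independent invariants. This contradiction proves (i).

In (ii), the form is $\mathrm{Tr}_{\F_{q^2}/\F_2}\,h$ for an invariant hermitian form $h$. The pairs $(v,z)\in V\times\F_{q^2}$ with $z+z^q=h(v,v)$ form a group under
\[
(v,z)(v',z')=(v+v',\,z+z'+h(v,v')),
\]
and $\SU_n(q)$ acts on it through the first coordinate. Its centre is $\F_q$. Factoring out the kernel of $\mathrm{Tr}_{\F_q/\F_2}$ gives an extraspecial group with the required commutator form, and its central product with $C_4$ is $R$.
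\end{proof}

The following estimates are of the kind used in \cite{KL89}. We include a proof because for unitary groups we need more than the smallest module.

\begin{lemma}\label{l:small}
Let $G$ be a simple group of Lie type over $\F_q$, where $q=2^f$, other than $\Sp_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$. Let $V$ be a nontrivial self-dual irreducible $\F_2G$-module. Then either $G$ is unitary and $V$ is its natural module, or $|V|\geq q^w$, where $w$ is as follows:
\begin{enumerate}
\item $w=2n$ for $\Sp_{2n}(q)$ with $n\geq1$ and for $\Omega_{2n}^\pm(q)$ with $n\geq3$;
\item $w=4n-4$ for $\PSL_n(q)$ and $\PSU_n(q)$ with $n=3$ or $n\geq5$;
\item for exceptional groups,
\[
\begin{array}{c|ccccccc}
G&{}^2B_2&G_2&{}^3D_4&F_4,\,{}^2F_4&E_6,\,{}^2E_6&E_7&E_8\\ \hline
w&4&6&24&26&54&56&248
\end{array}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The module $V\otimes\Fb_2$ is the sum of the distinct Galois conjugates of an irreducible module $W$. Say there are $c$ of them, and note that they are permuted by duality. By Steinberg's tensor product theorem, $W=\bigotimes_{s=0}^{f-1}W_s^{[s]}$, where the $W_s$ are restricted and $[s]$ denotes a Frobenius twist. Galois conjugation shifts the factors cyclically. For the twisted groups of types $A$, $D$ and $E_6$, it also applies the twisting graph automorphism to the factor that passes from the last position to the first.

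Suppose that $t$ of the $W_s$ are nontrivial. Then exactly $ct/f$ of the conjugates have a nontrivial first factor. For nontrivial $W_s$, it follows that $ct/f\geq b_s$, where $b_s$ is the number of modules obtained from $W_s$ by duality and the twisting automorphism. Hence
\[
\dim V\geq \frac{fb_s}{t}\dim W\geq fb_s\dim W_s.
\]
By \cite[Proposition~5.4.11]{KL} and \cite{Lub}, we have $b_s\dim W_s\geq w$, unless we are in case (ii) and $W_s$ is the natural module or its dual. Suppose that all the nontrivial $W_s$ are of this kind. If $t\geq2$, then $\dim V\geq2fn^t/t\geq fn^2\geq f(4n-4)$. If $t=1$, then $V$ is the natural module or its dual, and this is self-dual only in the unitary case.
\end{proof}

Let $S=\PSL_n(q)$ with $n\geq5$ and $q=p^f$. By \cite{LS}, $R_k(S)\geq q^{n-1}-1$ if $\ell\neq p$. Using this for odd $q$, and Lemma~\ref{l:small} for even $q$, we obtain
\begin{equation}\label{e:linear}
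2^{n_S}\geq q^{2n-2},\qquad\text{and}\qquad s_k(S)\geq q^{n-1}-1\ \text{ if $\ell\neq p$}.
\end{equation}

\subsection{Truncated polynomial algebras}

Let $q=p^f$, and let $\cA$ be the commutative $\Fb_p$-algebra with generators $x_{i,s}$, for $1\leq i\leq n$ and $s\in\Z/f\Z$, and relations $x_{i,s}^p=0$. The group $\GL_n(q)$ acts on $\cA$, with $x_{1,s},\dots,x_{n,s}$ spanning the $s$th Frobenius twist of the natural module. The $f$ partial degrees decompose $\cA$ as a direct sum of twisted tensor products of truncated symmetric powers, and these are simple $\SL_n(q)$-modules (see \cite{BS}). The one-dimensional summands are the characters $\det^{a(I)}$, one for each subset $I\subseteq\Z/f\Z$.

If a $p$-regular element has eigenvalues $\lambda_i$, then its Brauer character on $\cA$ is $\prod_i(1+\lambda_i+\dots+\lambda_i^{q-1})$. Since the $q$th power map permutes the $\lambda_i$, this is the number of fixed vectors in $\F_q^n$. So $\cA$ has the same composition factors as the permutation module on $\F_q^n$. For $q=2$ the following result is contained in work of Bell \cite{Bell}.

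\begin{proposition}\label{p:cohomology}
Let $n\geq5$ and $0\leq a<q-1$. Then $h^1(\GL_n(q),\cA\otimes\det^{-a})$ equals $\nu(I)$ if $a=a(I)$ for a nonempty proper subset $I$ of $\Z/f\Z$, and it is zero otherwise.
\end{proposition}

\begin{proof}
Write $x_i$ for the tuple $(x_{i,s})_s$. For $0\leq b\leq q-1$ with $p$-adic digits $b_s$, put $x_i^b=\prod_sx_{i,s}^{b_s}$. These monomials span a subalgebra $\cA_i$, and $\cA=\cA_1\otimes\dots\otimes\cA_n$. The diagonal subgroup $T$ acts on $x_i^b$ by the $b$th power of the $i$th entry. Let $u_{ij}$ be the transvection $x_i\mapsto x_i+x_j$.

As $T$ is a $p'$-group, every cohomology class contains a cocycle $c$ that vanishes on $T$. Such a cocycle is determined by the elements $c_{ij}=c(u_{ij})$. If $g$ and $h$ commute, then
\begin{equation}\label{e:commute}
(g-1)c(h)=(h-1)c(g).
\end{equation}
In particular, $c_{ij}$ is fixed by $C_T(u_{ij})$. So for $l\neq i,j$, the exponent of $x_l$ in every monomial of $c_{ij}$ is congruent to $a$ modulo $q-1$.

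\smallskip\noindent\emph{Case 1: some digit of $a$ is neither $0$ nor $p-1$.}
Here $c_{ij}=g_{ij}\prod_{l\neq i,j}x_l^a$ with $g_{ij}\in\cA_i\otimes\cA_j$, and $\partial_{ij}=(u_{ij}-1)(x_i^ax_j^a)$ is nonzero. For distinct $i,j,l,m$, equation \eqref{e:commute} gives $g_{ij}\partial_{lm}=\partial_{ij}g_{lm}$. Hence $g_{ij}=\kappa_{ij}\partial_{ij}$ for scalars with $\kappa_{ij}=\kappa_{lm}$. Since $n\geq5$, all these scalars have the same value $\kappa$, and $c$ is the coboundary of $\kappa\prod_lx_l^a$.

\smallskip\noindent\emph{Case 2: $a=0$.}
Put $z_i=x_i^{q-1}$ and $z_J=\prod_{i\in J}z_i$. The element $u_{ij}$ fixes $z_j$ and $z_iz_j$, while $\partial_{ij}=(u_{ij}-1)z_i$ is nonzero. We can write
\[
c_{ij}=\sum_{J}g_{ij}^J\,z_{J\setminus\{i\}},\qquad g_{ij}^J\in\cA_i\otimes\cA_j,
\]
where $J$ runs over the subsets of $\{1,\dots,n\}$ containing $i$ but not $j$. Let $2\leq|J|\leq n-2$. For distinct $i,l\in J$ and distinct $j,m\notin J$, equation \eqref{e:commute} gives $g_{ij}^J\partial_{lm}=\partial_{ij}g_{lm}^J$. As $J$ or its complement has at least three elements, it follows that $g_{ij}^J=\kappa_J\partial_{ij}$ for a scalar $\kappa_J$ that depends only on $J$. After subtracting the coboundary of $\sum\kappa_Jz_J$, only the terms with $|J|=1$ or $|J|=n-1$ remain.

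These two kinds of term have different total degrees, so they define separate cocycles. The socle pairing identifies $\cA$ with its twist by the inverse transpose automorphism, exchanging $1$ and $z_i$ up to scalars in each tensor factor. This turns the second kind into the first. So we may assume that $c_{ij}=g_{ij}(x_i,x_j)\in\cA_i\otimes\cA_j$.

The relation $u_{jl}u_{ij}=u_{il}u_{ij}u_{jl}$ now gives
\[
g_{ij}(x_i,x_j+x_l)=g_{il}(x_i,x_l)+g_{ij}(x_i+x_l,x_j).
\]
Put $h_{ij}(x)=g_{ij}(0,x)$ and set $x_i=0$. This gives $g_{ij}(x,x')=h_{ij}(x+x')-h_{il}(x)$ for all distinct $i,j,l$. Hence $h_i=h_{il}$ does not depend on $l$. It is fixed by scalar matrices, because $g_{il}$ is. So $\sum_ih_i(x_i)$ is fixed by $T$, and its coboundary is $c$.

\smallskip\noindent\emph{Case 3: $a=a(I)$ with $I$ nonempty and proper.}
The socle pairing in the positions $s\in I$ identifies $\cA\otimes\det^{-a}$ with the truncated polynomial algebra $\cB$ in tuples $x_i=(x_{i,s})_{s\notin I}$ and dual tuples $y_i=(y_{i,s})_{s\in I}$. Now $u_{ij}$ acts by $x_i\mapsto x_i+x_j$ and $y_j\mapsto y_j-y_i$. Since $0<a<q-1$, we have:
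\begin{itemize}
\item[$(\dagger)$] a polynomial in one $x$-tuple and one $y$-tuple that is fixed by scalar matrices is constant.
\end{itemize}
The constants form a summand with no first cohomology, so we may assume that the values of $c$ have no constant term. If $w$ is a permutation matrix, then $c(w)$ is fixed by $T$, so $c(w)=0$. Therefore $c_{ij}=g(x_i,y_i,x_j,y_j)$ for a single polynomial $g$, which is fixed by scalars.

Applying \eqref{e:commute} to $u_{12}$ and $u_{13}$ gives
\begin{equation}\label{e:g}
g(x_1+x_3,y_1,x_2,y_2)-g(x_1,y_1,x_2,y_2)=g(x_1+x_2,y_1,x_3,y_3)-g(x_1,y_1,x_3,y_3).
\end{equation}
Put $\alpha(x,x';y)=g(x,y,x',0)$ and $\beta(y,y';x)=g(0,-y',x,y)$. By $(\dagger)$, both vanish when either of their first two arguments is zero. Setting $x_1=y_3=0$ in \eqref{e:g} and renaming variables, we find that
\[
g(x_1,y_1,x_2,y_2)=\alpha(x_2,x_1;y_1)+\beta(y_2,-y_1;x_2).
\]
Setting $y_2=0$ shows that $\alpha$ is symmetric in its first two arguments. With the last argument suppressed, \eqref{e:g} becomes
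\begin{equation}\label{e:lazard}
\alpha(x_1+x_3,x_2)+\alpha(x_1,x_3)=\alpha(x_1+x_2,x_3)+\alpha(x_1,x_2).
\end{equation}
Applying \eqref{e:commute} to $u_{12}$ and $u_{32}$ gives the same identity for $\beta$ in the variables $y_2,-y_1,-y_3$. Setting $y_2=0$ in it shows that $\beta$ is symmetric too.

Put $\omega(x,x')=\sum_{0<b<p}x^bx'^{\,p-b}/(b!\,(p-b)!)$. A symmetric solution of \eqref{e:lazard} is a $2$-cocycle on a product of copies of the first Frobenius kernel of the additive group. The second cohomology of this group scheme has a basis consisting of the $\omega(x_s,x'_s)$ and the $x_sx'_{s'}$ with $s<s'$ (see \cite[I.4]{Jan}). Coboundaries are symmetric, but no nonzero combination of the $x_sx'_{s'}$ is. Hence
\[
\alpha(x,x';y)=\sum_{s\notin I}\omega(x_s,x'_s)\phi_s(y)+h(x+x',y)-h(x,y)-h(x',y)
\]
for some polynomials $\phi_s$ and $h$. By averaging, we may assume that each term is fixed by scalars. Then $h$ is constant by $(\dagger)$, and so it is zero. Also $\phi_s$ has weight $-p^{s+1}$ modulo $q-1$. Thus $\phi_s$ is a multiple of $y_{s+1}$ if $s+1\in I$, and is zero otherwise. The same argument applies to $\beta$, with $I$ and its complement exchanged. So the cohomology has dimension at most $\nu(I)$.

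For the reverse inequality, let $s\notin I$ and $s+1\in I$. The $p$th divided power of the span of the $x_{i,s}$ contains the $p$th truncated symmetric power, and the quotient is the next Frobenius twist of the natural module. So the element $\sum_ix_{i,s}^{(p)}\otimes y_{i,s+1}$ is invariant modulo $\cB$, and it is fixed by $T$. Its coboundary is a cocycle with values in $\cB$ that vanishes on $T$ and has $c_{12}=\omega(x_{1,s},x_{2,s})y_{1,s+1}\neq0$. Exchanging $x$ and $y$ gives a cocycle for each $s\in I$ with $s+1\notin I$. These $\nu(I)$ cocycles have different multidegrees. No nonzero combination of them is a coboundary, since $T$ fixes only the constants in $\cB$.
\end{proof}

\section{Proofs}\label{s:proofs}

We begin with Theorems~\ref{t:pressure} and~\ref{t:linear}, since both are needed for Theorem~\ref{t:threshold}.

\begin{proof}[\textbf{Proof of Theorem~\ref{t:pressure}}]
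By Shapiro's lemma and Lemma~\ref{l:euler}(i), the free pro-$p$ group $F_p(M)$ satisfies
\begin{equation}\label{e:rank}
\operatorname{rank}F_p(M)=h^1(\wt M,\Fb_p)=h^1(\Pi,\Fb_p[G/M])=1+\pr(\Fb_p[G/M]).
\end{equation}
Every open subgroup of $\wt M$ contains an open normal subgroup $N$ of $\Pi$ with $N\leq\Phi$. So the finite quotients of $\wt M$ are exactly the quotients of the preimages of $M$ in the finite minimal extensions $\Pi/N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:linear}}]
We replace $G$ by $\SL_n(q)$, which does not change $\Pi$, and let $\Phi$ be the kernel of $\Pi\to\SL_n(q)$. As $\SL_n(q)$ has trivial multiplier, an irreducible representation of $\Pi$ is new exactly when it is nontrivial on $\Phi$. Let $L=Q\rtimes\SL_{n-1}(q)$ be the stabiliser of a nonzero vector, where $|Q|=q^{n-1}$. Let $M$ be the stabiliser of the point that the vector spans, so $M/L=C$. The group $L$ is perfect, and its only simple quotient is $S=\PSL_{n-1}(q)$. Write $K=K_L$.

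\smallskip\noindent\emph{Step 1: $\wt M/K\cong\Gamma$.}
Let $r\neq p$ be prime, let $\chi\colon C\to\Fb_r^\times$ be a character and put $V_\chi=\Ind_M^G\chi$. The group $Q$ fixes one point and has $(q^{n-1}-1)/(q-1)$ orbits of length $q$ on the others, so $\dim[V_\chi,Q]=q^{n-1}-1$. Since $M$ is transitive on the nontrivial characters of $Q$, each nontrivial composition factor contributes at least $q^{n-1}-1$ to this dimension. So there is just one such factor, and Lemma~\ref{l:euler}(ii) gives
\[
\pr(V_\chi)=h^1(M,\chi)-h^0(M,\chi)=h^1(C,\chi)-h^0(C,\chi).
\]
This is $-1$ if $\chi=1$ and $r\nmid q-1$, and it is $0$ otherwise. The module $\Fb_r[G/L]$ is filtered by the $V_\chi$, each occurring once if $r\nmid q-1$. By \eqref{e:rank}, both $F_r(L)$ and $F_r(M)$ are isomorphic to $\Z_r$ if $r$ divides $q-1$, and both are trivial otherwise.

Now work in characteristic $p$. The permutation module on nonzero vectors is the sum of the modules $V_\chi=\Ind_M^G\chi$, and the scalars of $\GL_n(q)$ act on $V_\chi$ by $\chi$. Let $\cA_\chi$ be the summand of $\cA$ on which they act by $\chi$. Then $\cA_\chi$ has the composition factors of $V_\chi$, with one extra trivial factor when $\chi=1$. By Lemma~\ref{l:perfect}(ii), the multiplicity of $\chi$ in $X_p(L)$ is $\pr(\cA_\chi)$ if $\chi\neq1$, and $\pr(\cA_\chi)+2$ if $\chi=1$.

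The module $\cA$ is semisimple, and $H^i(G,\cA)=\bigoplus_aH^i(\GL_n(q),\cA\otimes\det^{-a})$. The term indexed by $a$ comes from the summand $\cA_\chi$ with $\chi(t)=t^{na}$. So Proposition~\ref{p:cohomology} gives
\[
\pr(\cA_\chi)=\sum_I(\nu(I)-1),
\]
summed over all $I\subseteq\Z/f\Z$ such that $\chi$ is the character $t\mapsto t^{na(I)}$. The empty set and the full set together contribute $-2$ to the sum for $\chi=1$. Hence $X_p(L)$ has exactly the eigenvalues that define $F$.

By Lemma~\ref{l:perfect}(i) and the Schur--Zassenhaus theorem, $\wt M/K=F_p(L)\rtimes Y$. Here $Y$ has a normal subgroup $Y_0=\prod_{r\neq p}F_r(L)\cong Z$ that centralises $F_p(L)$, and $Y/Y_0=C$. The abelianisation of $Y$ is $\prod_{r\neq p}F_r(M)\cong Z$. The image of $Y_0$ in it is open, so $Y_0$ maps injectively. Since $[Y,Y]\leq Y_0$, it follows that $Y$ is abelian. Thus $Y\cong Z$, which completes Step~1.

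\smallskip\noindent\emph{Step 2: the stabiliser of a constituent.}
Put $d_0=(q^{n-1}-1)/(q^2-1)$. The bound in the theorem is $|G:M|d_0$. It is the number of $2$-spaces in $\F_q^n$, and it is less than $q^{2n-2}$. By \eqref{e:linear}, $d_0\leq q^{n-2}-1\leq s_\C(S)$, and also $d_0\leq s_k(S)$ if $\ell\neq p$.

Let $\rho$ be new of dimension less than $|G:M|d_0$, and let $\theta\neq1$ be a constituent of its restriction to $\Phi$. We have $G_\theta\neq G$. Indeed, if $\dim\theta=1$, then this holds because the multiplier of $G$ is trivial, and otherwise it follows from Lemma~\ref{l:primitive} and \eqref{e:linear}. For $n\geq6$, every irreducible proper subgroup of $\SL_n(q)$ has index greater than $q^{2n-2}$ (by \cite[Theorem~1]{Kantor}; see also \cite[Section~5]{Lie}). So \eqref{e:clifford} shows that $G_\theta$ fixes a point or a hyperplane. The inverse transpose automorphism exchanges these possibilities, so we assume that $G_\theta\leq M$.

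Now $|M:G_\theta|\dim\theta<d_0$. The permutation representation of $L$ on the cosets of $L\cap G_\theta$ has dimension less than $s_\C(S)$, so it is trivial. Thus $L\leq G_\theta$.

The multiplier of $L$ is trivial. This follows from the Lyndon--Hochschild--Serre spectral sequence, because $\SL_{n-1}(q)$ has trivial multiplier, has no first cohomology on the natural module or its dual \cite{Bell}, and preserves no nonzero $\F_p$-bilinear form on $Q$. By Proposition~\ref{p:invariant}(i), $\theta$ is trivial on $K\cap\Phi$. Hence $\rho$ is induced from an irreducible representation $\sigma$ of $\wt M$, of dimension less than $d_0$, that is trivial on $K\cap\Phi$ but not on $\Phi$.

\smallskip\noindent\emph{Step 3: the bijection.}
Conversely, take any such $\sigma$ and a constituent $\theta$ of its restriction to $\Phi$. Since $[K,\Phi]\leq K\cap\Phi$, the group $K$ centralises $\Phi/\ker\theta$, and so $L\leq G_\theta$. Suppose that $G_\theta\not\leq M$. Then $G_\theta$ is transitive on points, so it contains all transvections and equals $G$. The centraliser of $\Phi/\ker\theta$ is then a normal subgroup of $\Pi$ containing $K$, so it maps onto $G$ and equals $\Pi$. This makes $\Pi/\ker\theta$ a proper perfect central extension of $G$, which is impossible.

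Thus $L\leq G_\theta\leq M$, and $\sigma$ induces to an irreducible representation of $\Pi$ by Clifford's theorem. This representation is new. Since $L=[G_\theta,G_\theta]$ and $N_G(L)=M$, two such constituents are conjugate in $G$ only if they are conjugate in $M$. So different $\sigma$ induce to different representations. The two families are disjoint because $L$ fixes no hyperplane.

It remains to list the $\sigma$. A constituent $\psi$ of the restriction of $\sigma$ to $K$ is a representation of $K/(K\cap\Phi)\cong L$. If $\ell\neq p$, then $\psi$ is trivial, since $\dim\psi<s_k(S)$. If $\ell=p$, then $\psi$ is trivial on $Q$, and it extends from $\SL_{n-1}(q)$ to $M/Q\cong\GL_{n-1}(q)$. In either case, fix an extension $\hat\psi$ of $\psi$ to $M$. Then $\sigma=\tau\otimes\hat\psi$ for a unique irreducible representation $\tau$ of $\wt M/K\cong\Gamma$, and every such product is irreducible. It is nontrivial on $\Phi$ exactly when $\tau$ does not factor through $C$. Finally, if $\ell=p$, then $\tau$ is trivial on $F$, so it has dimension $1$.
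\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:threshold}}]
\emph{Part (i).} Here $n\geq15$ and $\ell\neq2$. The stabiliser of a pair is isomorphic to $S_{n-2}$ and has a quotient of order $2$, so $D_k(G)\leq\binom n2$ by Lemma~\ref{l:dictionary}(ii).

Let $M=A_{n-1}$. In each characteristic, the natural permutation module has one nontrivial composition factor. Apply Lemma~\ref{l:euler}(ii) to $2.A_n$, in which the point stabiliser is perfect. This shows that the module has pressure $-1$, so $\wt M$ is perfect by \eqref{e:rank}.

Suppose that $\rho$ is new of dimension less than $\binom n2$, and let $\theta$ be a constituent of its restriction to $\Phi$. For $n\geq15$ we have $2^{n_G}\geq2^{\lceil(n-2)/2\rceil}\geq\binom n2$, so $G_\theta\neq G$ by Lemma~\ref{l:primitive}. By \eqref{e:clifford} and \cite[Theorem~5.2A]{DM}, we may take $G_\theta=M$. So $\rho$ is induced from a representation of $\wt M$ lying over $\theta$, of dimension less than $(n-1)/2<s_k(A_{n-1})$. This representation is trivial, so $\theta=1$, a contradiction.

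\smallskip\noindent\emph{Part (ii).} Here $n\geq6$. When $q=2$ we have $\Gamma=1$, so Theorem~\ref{t:linear} gives the lower bound. The stabiliser of a $2$-space maps onto $\SL_2(2)$ and hence onto $C_2$, so Lemma~\ref{l:dictionary}(ii) gives the upper bound.

\smallskip
For the remaining parts we use the values of $P(G)$ in \cite[Table~4]{GMPS}. By \eqref{e:clifford} and Lemma~\ref{l:primitive}, if $D_k(G)<P(G)$, then $\ell\neq2$ and
\begin{equation}\label{e:reduce}
\text{$G$ fails to lift on an irreducible symplectic $\F_2G$-module $V$ with $|V|\leq D_k(G)^2$.}
\end{equation}

\noindent\emph{Part (iii).} The value in the table is $q^{w/2}$, with $w$ as in Lemma~\ref{l:small}, and it is less than $P(G)$. So \eqref{e:reduce} gives $D_k(G)\geq q^{w/2}$. Let $V=\F_q^w$ be the natural or minimal module, viewed over $\F_2$. It is irreducible and symplectic, so $2^{n_G}=q^{w/2}$. If $G$ does not lift on $V$, then its preimage in $A$ is a minimal extension with a new representation of dimension $q^{w/2}$. It therefore suffices to find in $G$ a group from Lemma~\ref{l:lift}(i) acting naturally on a nondegenerate subspace of $V$.

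For $\SL_2(q)$ and ${}^2B_2(q)$, take $G$ itself. For the other symplectic and orthogonal groups with $q\geq4$, take $\Omega_4^-(q)$ on a nondegenerate $4$-space. For $\Sp_6(2)$, take $\SL_2(8)$. For the remaining groups with $q=2$, take $\Omega_4^-(4)\leq\Omega_8^-(2)$ on a nondegenerate $8$-space. For $G_2(q)$, where $q\geq8$, take a short root subgroup $\SL_2(q)$ on the span of its two root weight spaces. For $F_4(q)$, where $q\geq4$, the long root subgroup $\Omega_8^+(q)$ has a natural module as an orthogonal summand of $V$, and we take $\Omega_4^-(q)$ inside it.

\smallskip\noindent\emph{Part (iv).} We first show that $D_k(G)\leq P(G)$. By Lemma~\ref{l:dictionary}(ii), it suffices to find a subgroup of index $P(G)$ whose preimage in the simply connected cover of $G$ has a quotient of prime order different from $\ell$. Let $q>2$. Since $G\notin\cE$, either $P(G)$ is the index of a maximal parabolic subgroup, or $G$ is orthogonal with $q=3$ and $P(G)$ is the index of the stabiliser of a nonsingular $1$-space. In both cases the preimage maps onto $C_{q-1}$, and we use $(*)$. If $q=2$, then $G=\PSU_n(2)$ with $n\geq5$, and $P(G)$ is the index of the stabiliser of a $1$-space. Its preimage maps onto $\F_4^\times$, and $\ell\neq3$.

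Now suppose that $D_k(G)<P(G)$, and take $V$ as in \eqref{e:reduce}. For odd $q$, the proof of \cite[Corollary~3]{HL} shows that $P(G)\leq2^{n_G}$ when $G\notin\cE$. So $q$ is even. If $G$ is one of
\[
{}^3D_4(q),\quad{}^2F_4(q),\quad E_6(q),\quad{}^2E_6(q),\quad E_7(q),\quad E_8(q),
\]
then $q\geq4$ and $P(G)$ is less than $q^{12}$, $q^{13}$, $q^{27}$, $q^{27}$, $q^{28}$, $q^{124}$, respectively. This contradicts Lemma~\ref{l:small}. So $G$ is $\PSL_n(q)$ or $\PSU_n(q)$ with $n=3$ or $n\geq5$, and $P(G)<q^{2n-2}$. By Lemma~\ref{l:small}, $G$ is unitary and $V$ is its natural module. But then $G$ lifts by Lemma~\ref{l:lift}(ii), a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{c:section}}]
Let $m<D$, and let $H$ be minimal among the subgroups of the given group that map onto $G$. Then $H$ is a minimal extension of $G$, so it is perfect. No irreducible summand of $\C^m$ is new, so the kernel of $H\to G$ acts by scalars on each summand. Thus the kernel is central and $H$ is quasisimple.

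For $m=D$, take the image of $\Pi$ in a new representation of dimension $D$. This is a minimal extension of $G$ with a noncentral nilpotent kernel. It is not quasisimple, and none of its proper subgroups has $G$ as a composition factor.
\end{proof}

For Theorem~\ref{t:alternating} we need the pressure of some characters of $S_n$, meaning the pressure of their reductions modulo $p$. We use the standard theory in \cite{James}. The \emph{level} of a partition $(n-s,\mu)$ of $n$ is $s=|\mu|$.

\begin{lemma}\label{l:specht}
Let $p$, $n$ and $e$ be as in Theorem~\ref{t:alternating}, and put $t=\min\{e,p-1\}$. Let $\lambda\neq(n)$ have level at most $t$. The restriction of $\chi^\lambda$ to $A_n$ has positive pressure if $\lambda=(n-e,e-1,1)$, and pressure zero otherwise.
\end{lemma}

\begin{proof}
We first show that the pressures for $A_n$ and $S_n$ agree. Let $E$ be a composition factor of the permutation module on $t$-tuples. It suffices to prove that $H^i(S_n,E\otimes\sgn)=0$ for $i=0,1$. Take subgroups $Y_1,Y_2,Y_3$ with disjoint supports, each generated by $t+1$ disjoint transpositions. Every $t$-tuple is fixed by a generator of $Y_j$, and $p$ is odd, so $Y_j$ has no nonzero fixed vector on $E\otimes\sgn$. This settles $i=0$. Any cocycle is cohomologous to one that vanishes on $Y_1$. By \eqref{e:commute}, this vanishes on the centraliser of $Y_1$, hence on $Y_2$ and $Y_3$, and hence on their centralisers. So it vanishes on all transpositions, which settles $i=1$.

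Characters outside the principal block have pressure zero. By Nakayama's rule, $(n-s,\mu)$ lies in the principal block if and only if the contents of $\mu$ are congruent to $n-s+1,\dots,n$ modulo $p$. For $1\leq s<p$ these residues are distinct, so $\mu$ is a hook, and comparing endpoints shows that its first part is $e-1$. So the only characters of level at most $t$ in the principal block are among
\[
\chi_0=\chi^{(n)},\qquad\chi_1=\chi^{(n-e+1,e-1)},\qquad\chi_2=\chi^{(n-e,e-1,1)}.
\]

Suppose that $e-1\leq t$. The principal block component of the permutation module on $(e-1)$-subsets has character $\chi_0+\chi_1$. Since the decomposition matrix is unitriangular, this component has just one nontrivial composition factor. It has $h^0=1$ and $h^1=0$ by Shapiro's lemma. So Lemma~\ref{l:euler}(ii) gives $\pr(\chi_0+\chi_1)=-1$, that is, $\pr(\chi_1)=0$.

Now suppose that $e\leq t$, so $e<p$. We claim that $\chi_1-\chi_0$ and $\phi=\chi_2-\chi_1+\chi_0$ are irreducible Brauer characters. For $e=2$ this is Peel's theorem on hooks \cite[Theorem~24.1]{James}. For $e>2$, let $\chi_i'$ be the corresponding characters of $S_{n-1}$, whose parameter is $e-1$. By the branching rule and the description of the block above, restriction and induction, each followed by projection to the principal block, exchange $\chi_i$ and $\chi_i'$. By unitriangularity, the $\Z$-span of the $\chi_i$ has a basis of three irreducible Brauer characters, and so does that of the $\chi_i'$. In these bases the two maps are mutually inverse matrices of nonnegative integers, so they are permutation matrices. The claim follows by induction on $e$. As $\phi$ is nontrivial,
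\[
\pr(\chi_2)=\pr(\chi_1)-\pr(\chi_0)+\pr(\phi)\geq1.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:alternating}}]
Let $G=A_n$ and $t=\min\{e,p-1\}$. For $s\leq t$, put $L_s=A_{n-s}$ and $M_s=(S_s\times S_{n-s})\cap A_n$, so that $M_s/L_s\cong S_s$. The permutation character on the cosets of $L_s$ contains the trivial character once, and all its constituents have level at most $s$. By \eqref{e:rank} and Lemma~\ref{l:specht},
\begin{equation}\label{e:low}
F_p(L_s)=1\quad\text{if $s\leq t$ and $s<e$}.
\end{equation}
Suppose that $e<p$, and let $\mu$ be a partition of $e$. The character of $S_n$ induced from the character $\chi^\mu\times1$ of $S_e\times S_{n-e}$ is the sum of $\chi^{(n-e,\mu)}$ and characters of smaller level. So Lemmas~\ref{l:perfect}(ii) and~\ref{l:specht} show that
\begin{equation}\label{e:standard}
\text{$X_p(L_e)$ is a nonzero direct sum of copies of the $S_e$-module $S^{(e-1,1)}$.}
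\end{equation}

\noindent\emph{Upper bounds.} If $e<p$, let $Y$ be the preimage of $S_{e-1}$ in $M_e$, which has index $e\binom ne$ in $G$. By \eqref{e:standard}, $\wt Y$ has a linear character of order $p$. If $e\geq p$, let $Y=C_p\times A_{n-p}$, which has index $(p-1)!\binom np$. Then $F_p(Y)$ is free and nontrivial, so $\wt Y$ has a linear character of order $p^2$.

In either case $Y$ has no character of that order, so our character is nontrivial on $\Phi$. Induce it to $\Pi$. The image is a monomial group of degree $|G:Y|$, and it is a minimal extension of $A_n$ by a nontrivial $p$-group. In particular, it is nonsplit. It also has a faithful permutation representation of degree at most $p^2|G:Y|$.

\smallskip\noindent\emph{Lower bounds.} Let $H$ be a nonsplit extension of $A_n$ by a $p$-group with a faithful representation of dimension $m$. By passing to a subgroup, we may assume that $H$ is minimal, and its kernel is still nontrivial. Let $\theta$ be a nontrivial irreducible constituent of the restriction to the kernel, viewed as a representation of $\Phi$. All conjugates of $\theta$ occur, so $m\geq|G:G_\theta|\dim\theta$.

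Suppose that $m$ is less than the claimed lower bound. As $n$ is large, $m<\binom n{t+1}$. By \cite[Theorem~5.2A]{DM}, we may assume that $L_s\leq G_\theta\leq M_s$ for some $s\leq t$. Also $(\dim\theta)^2<p^{n-s-2}$. So Proposition~\ref{p:invariant}(ii) shows that $\theta$ is a nontrivial representation of $F_p(L_s)$. By \eqref{e:low}, we must have $s=e<p$, which proves (ii).

It now follows that $|M_e:G_\theta|\dim\theta<e<p$. So $\theta$ is linear, and some power of it has order $p$. This power is fixed by $G_\theta$, so by \eqref{e:standard} the group $G_\theta/L_e\leq S_e$ fixes a nonzero vector of $S^{(e-1,1)}$. It is therefore intransitive, and so has index at least $e$ in $S_e$. This contradiction proves (i). Finally, a faithful permutation representation gives a faithful linear representation of the same degree, so these lower bounds apply to permutation degrees as well.
\end{proof}

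\end{document}
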